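\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Irrational Zassenhaus varieties of finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

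\begin{abstract}
Tange proved that the Zassenhaus variety of a reductive Lie algebra in positive characteristic, the spectrum of the centre of its enveloping algebra, is rational. It has recently been asserted that the same holds for every modular finite $W$-algebra. We show that this is false.

For a subregular nilpotent element in a simple Lie algebra of rank at least six, in large characteristic, we prove that the Zassenhaus variety of the finite $W$-algebra is rational if and only if the type is {\sf A} or {\sf B}. In types {\sf C}, {\sf D} and {\sf E} it is separably unirational but not even ruled. In type {\sf A} rationality holds for every nilpotent element.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group of rank $r$ over an algebraically closed field $\kk$ of odd, very good characteristic $p$, and let $\g$ be its Lie algebra. The enveloping algebra $U(\g)$ is a finite module over its centre, and the spectrum of the centre is called the Zassenhaus variety of $\g$. Alev asked whether this variety is rational, which is a necessary condition for the modular Gelfand--Kirillov conjecture studied in \cite{Bo}. The answer is positive, by Premet--Tange \cite{PT} in type {\sf A} and by Tange \cite{Ta} in general. Tange's description of the variety was then a key ingredient in Premet's disproof of the Gelfand--Kirillov conjecture outside types {\sf A}, {\sf C} and $\mathsf{G}_2$ \cite{Pr2}.

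To each nilpotent element $e\in\g$ one attaches a finite $W$-algebra $U(\g,e)$, which is a filtered deformation of the algebra of functions on a transverse slice $\Ss_e$ to the orbit of $e$ \cite{Pr1, GT}. For $e=0$ it is $U(\g)$. It is again finite over its centre, and we write $\Zs(\g,e)$ for the spectrum of that centre. Since $\Ss_e$ is an affine space, Alev's question extends naturally:
\begin{center}
{\it is the Zassenhaus variety $\Zs(\g,e)$ rational?}
\end{center}

Shu and Zeng described the centre of $U(\g,e)$ in \cite{SZ1}. In the recent preprint \cite[Theorem~1.3]{SZ2} they state that $\Zs(\g,e)$ is rational for every $e$, following Tange's strategy. In this paper we show that the answer is negative in general, so that this statement is incorrect. Their description of the centre is not in question. For subregular $e$ and large $p$ our results are summarised in Table~\ref{table}.

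\begin{table}[ht]
\caption{The variety $\Zs(\g,e)$ for subregular $e$ and large $p$.}\label{table}
\begin{tabular}{|c|c|c|}
\hline
Type of $\g$ & $\mathsf{A}_r$, $\mathsf{B}_r$ & $\mathsf{C}_r$ $(r\ge5)$, $\mathsf{D}_r$ $(r\ge 6)$, $\mathsf{E}_6$, $\mathsf{E}_7$, $\mathsf{E}_8$\\
\hline
$\Zs(\g,e)$ & rational & unirational, not ruled\\
\hline
\end{tabular}
\end{table}

\subsection{Rational and irrational Zassenhaus varieties}
Recall that a variety is \emph{ruled} if its function field has the form $F_0(t)$, where $F_0\supseteq\kk$ is a subfield and $t$ is transcendental over $F_0$. Rational varieties of positive dimension are ruled. Our main result is the following.

\begin{Theorem}\label{T:main}
Let $e\in\g$ be subregular, and suppose that either
\begin{itemize}
\item[(i)] $\g$ has type $\mathsf{C}_r$ with $r\ge5$ or $\mathsf{D}_r$ with $r\ge6$, and $p>2(\dim\g)^2$; or
\item[(ii)] $\g$ has type $\mathsf{E}_6$, $\mathsf{E}_7$ or $\mathsf{E}_8$, and $p$ is sufficiently large.
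\end{itemize}
Then $\Zs(\g,e)$ is separably unirational but not ruled. In particular it is not rational.
\end{Theorem}

The centre of a Weyl skew field is purely transcendental over its field of coefficients, so we obtain:

\begin{Corollary}
In these cases the skew field of fractions of $U(\g,e)$ is not $\kk$-isomorphic to a Weyl skew field over any field extension of $\kk$.
\end{Corollary}

The positive entries of the table are much easier, and need no further assumption on $p$.

\begin{Theorem}\label{T:rational}
The variety $\Zs(\g,e)$ is rational if $\g$ has type {\sf A} and $e$ is arbitrary, or if $\g$ has type {\sf B} and $e$ is subregular.
\end{Theorem}

For large $p$ this decides the subregular case in all types except $\mathsf{C}_3$, $\mathsf{C}_4$, $\mathsf{D}_4$, $\mathsf{D}_5$, $\mathsf{F}_4$ and $\mathsf{G}_2$. Our method does not reach these six types. We also do not know whether the varieties of Theorem~\ref{T:main} are stably rational.

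\subsection{Structure of the paper}
In Section~\ref{S:centre} we recall that $\Zs(\g,e)$ is birational to the pull-back of the adjoint quotient $\Ss_e\to\t/W$ along an Artin--Schreier map. In Section~\ref{S:fibres} we compute the generic fibre of this family and prove Theorem~\ref{T:rational}. In the cases of Theorem~\ref{T:main} the generic fibre is a minimal rational surface, and we single out a cross-ratio $\kappa$ among its moduli.

Section~\ref{S:valuations} contains an inequality for the valuations of invariants of binary forms. In Section~\ref{S:forms} we apply it twice, in order to attach to any linear system on $\Zs(\g,e)$ a pluricanonical form with very small poles. No such form exists on a ruled variety.

\subsection{Connections with birational rigidity}
When $e=0$ the general fibres of the adjoint quotient are all isomorphic to $G/T$. This is why the Artin--Schreier base change does not alter the birational type of the total space, although the generic fibre is usually irrational over $\kk(\t)^W$ \cite{CKPR}. The fibres of a subregular slice have moduli, and the base change makes them vary faster as $p$ grows.

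The principle that a sufficiently twisted family of minimal rational varieties has an irrational total space is due to Sarkisov for conic bundles \cite{Sa} and to Pukhlikov for pencils of del Pezzo surfaces \cite{Pu}; see also \cite{Ko} for conic bundles in odd characteristic. These results concern special projective models. We have a base of dimension $r$ in characteristic $p$, so we work with valuations instead. Our use of the resultant in Section~\ref{ss:construction} is a version of the self-intersection argument behind Sarkisov's theorem, and Lemma~\ref{L:untwist} is the classical untwisting of Segre, Manin and Iskovskikh \cite{Is}.

\section{Finite $W$-algebras and their centres}\label{S:centre}

\subsection{Conventions}
Let $\t$ be the Lie algebra of a maximal torus $T\subseteq G$, let $\Phi\supseteq\Phi^+$ be the roots and the positive roots, $W$ the Weyl group and $h$ the Coxeter number. We identify $\g$ with $\g^*$ by an invariant form, regard roots as linear forms on $\t$, and put
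$$K':=\kk(\t),\qquad K:=\kk(\t)^W.$$
The Artin--Schreier map $\varphi\colon\t\to\t$, $x\mapsto x^{[p]}-x$, satisfies $\varphi^*\alpha=\alpha^p-\alpha$ for $\alpha\in\Phi$. It is $W$-equivariant, and we also write $\varphi$ for the induced self-map of $\t/W$.

A \emph{good transverse slice} is an affine space $\Ss_e=e+\vv$, where $\vv$ is a complement to $[\g,e]$ in $\g$ which is graded for the Dynkin grading and stable under a maximal torus of the centraliser of $e$. We take $e$ and $\vv$ to be defined over $\Fp$, and so identify $\Ss_e$ with its Frobenius twist.

\subsection{The Zassenhaus variety as a base change}
We use the following facts from \cite[\S\S5, 7--9]{GT}, which hold for any choice of good transverse slice. The algebra $U(\g,e)$ is a domain, and is free of finite rank over its $p$-centre, which is isomorphic to $\kk[\Ss_e]$. The algebra $U(\g)^G\cong\kk[\t/W]$ maps to the centre of $U(\g,e)$. For $x\in\Ss_e$ the reduced enveloping algebra $U_x(\g)$ is a matrix algebra over the specialisation $U_x(\g,e)$, compatibly with the maps from $U(\g)^G$.

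The next lemma is a weak form of \cite[Theorem~0.1]{SZ1} and \cite[Theorem~1.2]{SZ2}. We include a proof so as not to depend on \cite{SZ2}.

\begin{Lemma}\label{L:basechange}
$\Zs(\g,e)$ is birational to the pull-back of $\Ss_e\to\t/W$ along $\varphi\colon\t/W\to\t/W$.
\end{Lemma}
\begin{proof}
The inclusion in $U(\g)^G$ of the $G$-invariant part of the $p$-centre of $U(\g)$ corresponds to $\varphi$, see \cite[\S1]{Ta}. Hence the coordinate ring $R$ of the pull-back, which is locally free of rank $p^r$ over $\kk[\Ss_e]$, maps to the centre $Z$ of $U(\g,e)$.

A general $x\in\Ss_e$ is regular semisimple. Then $U_x(\g)$ is a product of $p^r$ matrix algebras, which are separated by $U(\g)^G$ \cite{FP}. So the fibre of $R$ at $x$ maps isomorphically to the centre of $U_x(\g,e)$. Now $Z$ is the kernel of a homomorphism of finite free $\kk[\Ss_e]$-modules, and the formation of this kernel commutes with specialisation at a general point. Therefore $R\to Z$ is an isomorphism over a dense open subset of $\Ss_e$.
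\end{proof}

\section{Generic fibres of transverse slices}\label{S:fibres}

\subsection{Slices in type {\sf A}}

\begin{Lemma}\label{L:typeA}
In type {\sf A} the generic fibre of $\Ss_e\to\t/W$ is rational over $K$, for every $e$.
\end{Lemma}
\begin{proof}
We use the slice of Mirkovi\'c--Vybornov \cite{MV}. Let $e\in\mathfrak{gl}_N$ be in Jordan form, with blocks of sizes $n_1\le\dots\le n_m$. Let $\vv$ be spanned by the matrix units in the last row and the first $\min(n_i,n_j)$ columns of the $(i,j)$-block, for all $i,j$. The trace form pairs $\vv$ perfectly with the centraliser of $e$, so $\vv$ is a complement to $[\mathfrak{gl}_N,e]$.

The bottom row of a matrix in $e+\vv$ is arbitrary, and the characteristic polynomial is an affine function of this row. The other rows may be taken to be those of a companion matrix, in which case this affine function is bijective. Hence it is bijective for a general choice of the other rows. So these rows are birational coordinates on the generic fibre, and this remains true when we restrict to trace zero.
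\end{proof}

\subsection{Subregular slices in types {\sf B}, {\sf C} and {\sf D}}
Let $\lambda_1,\dots,\lambda_r$ be the standard coordinates on $\t$, and put $\chi(s):=\prod_{j}(s-\lambda_j^2)\in K[s]$.

\begin{Lemma}\label{L:BCD}
For subregular $e$ the generic fibre of $\Ss_e\to\t/W$ is birational over $K$ to the surface $xy=\chi(z^2)$ in type $\mathsf{B}_r$, and to the surface $x^2-sy^2=\chi(s)$ in types $\mathsf{C}_r$ $(r\ge3)$ and $\mathsf{D}_r$ $(r\ge4)$.
\end{Lemma}
\begin{proof}
The natural module is an orthogonal sum $V_1\oplus V_2$, where $\dim V_1=2,2,3$ in types {\sf B}, {\sf C}, {\sf D} respectively, and $e=e_1+e_2$ with $e_i$ regular nilpotent in the Lie algebra $\g(V_i)$ of the form $\langle\,,\rangle$ on $V_i$. We have $\g=\g(V_1)\oplus\g(V_2)\oplus(V_1\otimes V_2)$. Let $b\in V_2$ be a lowest weight vector. As $\dim V_1\le\dim V_2$, the subspace $V_1\otimes b$ is a complement to the image of $e$ in $V_1\otimes V_2$. So we may take
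$$\Ss_e=\{X_1+X_2+a\otimes b \mid X_i \text{ in the Kostant slice of } \g(V_i),\ a\in V_1\}.$$
Let $P_i(u)$ be the characteristic polynomial of $X_i$. Its non-trivial coefficients are coordinates on the Kostant slice. For weight reasons $\langle b,X_2^jb\rangle$ vanishes for $j<\dim V_2-1$ and is a non-zero constant for $j=\dim V_2-1$. Hence the polynomial $P_2(u)\langle b,(u-X_2)^{-1}b\rangle$ is a non-zero constant. Taking a Schur complement, we see that the characteristic polynomial of a point of $\Ss_e$ is
\begin{equation}\label{e:schur}
P_1(u)P_2(u)+c\,P_1(u)\langle a,(u-X_1)^{-1}a\rangle,\qquad c\in\kk^\times.
\end{equation}

In type {\sf B} we have $P_1=u^2-z^2$, and the second term of \eqref{e:schur} is $uxy$ in suitable coordinates on $V_1$. In type {\sf C} we have $P_1=u^2-s$ and the second term is $x^2-sy^2$. We equate \eqref{e:schur} with $u\chi(u^2)$, respectively $\chi(u^2)$, and eliminate $P_2$ to obtain the stated equations.

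In type {\sf D} we have $P_1=u(u^2-s)$. Over $\kk(s)$ the kernel of $X_1$ is spanned by a vector $\xi$ with $\langle\xi,\xi\rangle=s$. By Witt cancellation $\xi^\perp$ is isometric to $x^2-sy^2$. Write $a=a_0\xi+a'$ with $a'\in\xi^\perp$. Then \eqref{e:schur} reads
$$\chi(u^2)=u(u^2-s)P_2(u)+c\,(u^2-s)sa_0^2+c\,u^2\langle a',a'\rangle .$$
Thus $\chi(0)=-cs^2a_0^2$, so the Pfaffian is a non-zero constant multiple of $sa_0$. After eliminating $a_0$ and $P_2$ we are left with $\chi(s)=cs\langle a',a'\rangle$, and the form on the right is again isometric to $x^2-sy^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rational}]
By Lemmas~\ref{L:typeA} and \ref{L:BCD} the generic fibre of $\Ss_e\to\t/W$ is rational over $K$, and it remains so after base change along $\varphi$. Since $\t/W$ is an affine space, the result follows from Lemma~\ref{L:basechange}.
\end{proof}

\subsection{Subregular slices in type {\sf E}}\label{ss:typeE}
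Let $\g$ have type $\mathsf{E}_r$ and let $e$ be subregular. Choose linear coordinates $t_1,\dots,t_r$ on $\t$ such that the forms $t_i-t_j$ and $t_i+t_j+t_l$, with distinct indices, are roots. In characteristic zero $\Ss_e\to\t/W$ is the graded semiuniversal deformation of the $\mathsf{E}_r$-singularity, by the theorem of Brieskorn and Slodowy \cite[\S8.7]{Sl}. Tyurina's construction of this deformation \cite{Ty}, for which see \cite{Pi} and \cite[\S\S3--6]{KM}, gives the following description.

\emph{The generic fibre of $\Ss_e\to\t/W$ is birational to a smooth del Pezzo surface of degree $9-r$ over $K$. Over $K'$ this surface is the blow-up of $\PP^2$ in the points $(t_i:t_i^3:1)$, and the Galois group $W$ acts on its Picard lattice as the full Weyl group.}

The varieties, maps and curves in this statement are defined over a finitely generated subring of $\overline{\mathbb{Q}}$. Hence the statement also holds over $\kk$ when $p$ is sufficiently large. This is the only reason why the bound on $p$ in Theorem~\ref{T:main}(ii) is not explicit.

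\subsection{The generic fibre of the Zassenhaus variety}
From now on $(\g,e)$ is as in Theorem~\ref{T:main}, and we assume that $p>2(\dim\g)^2$ in type {\sf E} too. In particular $p\nmid|W|$. Let $F$ be the function field of $\Zs(\g,e)$, which contains $K$. Let $\Phi_0$ be the $W$-orbit of short roots, so that $\Phi_0=\Phi$ in types {\sf D} and {\sf E}.

\begin{Proposition}\label{P:surface}
We have $F=K(X)$ for a smooth projective geometrically integral surface $X$ over $K$ with the following properties.
\begin{enumerate}
\item In types {\sf C} and {\sf D}, $X$ is a conic bundle over $\PP^1_K$ of Picard number two. In type {\sf E} it is a del Pezzo surface of degree at most three and Picard number one.
\item $X_{K'}$ is a conic bundle over $\PP^1_{K'}$ with a section; in types {\sf C} and {\sf D} it is the one from (1). Its degenerate fibres lie over points $s_1,\dots,s_\delta\in K'$. Either $\delta\ge6$, or the type is $\mathsf{E}_6$, $\delta=5$, and the five degenerate fibres are conjugate under $W$.
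\item There are pairwise non-proportional roots $\alpha_1,\dots,\alpha_4,\beta_1,\dots,\beta_4\in\Phi_0$ such that
$$\kappa:=\frac{(s_1-s_2)(s_3-s_4)}{(s_1-s_3)(s_2-s_4)}=\prod_{i=1}^4\frac{\alpha_i^p-\alpha_i}{\beta_i^p-\beta_i}.$$
\end{enumerate}
\end{Proposition}
\begin{proof}
In types {\sf C} and {\sf D} put $z_j:=\lambda_j^p-\lambda_j$. By Lemmas~\ref{L:basechange} and \ref{L:BCD}, $F$ is the function field of the conic $x^2-sy^2=\prod_j(s-z_j^2)$ over $K(s)$. Let $X\to\PP^1_K$ be a relatively minimal model. Its degenerate fibres lie over the points at which the quaternion algebra $(s,\prod_j(s-z_j^2))$ has non-trivial residue. The residue at infinity is trivial. The residue at $z_j^2$ is the square class of $z_j^2$ in $K(z_j^2)$, which is non-trivial since some element of $W$ negates $z_j$. The residue at $0$ is trivial if and only if $\prod_jz_j\in K$, that is, in type {\sf D}. So $\delta=r+1$ in type {\sf C} and $\delta=r$ in type {\sf D}. There is a section over $K'$ because $\prod_j(s-z_j^2)$ is, up to sign, the norm of $\prod_j(z_j+\sqrt s)$. Part (3) follows with $s_j=z_j^2$, since $s_i-s_j=\varphi^*\big((\lambda_i-\lambda_j)(\lambda_i+\lambda_j)\big)$.

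In type {\sf E} let $X$ be the base change along $\varphi$ of the surface in Section~\ref{ss:typeE}. As $\varphi$ is $W$-equivariant, $W$ still acts on the Picard lattice of $X_{K'}$ as the full Weyl group, which gives (1). The lines through the $r$th point define a conic bundle with a section and $\delta=r-1$ degenerate fibres. These fibres are conjugate under the permutations of the other points. Parametrising the lines by their slopes we get $s_j=\varphi^*(t_j^2+t_jt_r+t_r^2)$. Hence $s_i-s_j=\varphi^*\big((t_i-t_j)(t_i+t_j+t_r)\big)$, and (3) follows.
\end{proof}

Put $F':=K'(X)$. It is a Galois extension of $F$ with group $W$, and by (2) it is purely transcendental over $K'$. Thus $\Zs(\g,e)$ is separably unirational.

\section{Valuations and invariants of binary forms}\label{S:valuations}

\subsection{Orders of differential forms}
Let $L$ be a finitely generated field over $\kk$ of transcendence degree $N$. A \emph{prime divisor} of $L$ is the $\mathbb{Z}$-valued valuation attached to a divisor on a normal model of $L$. A \emph{divisorial valuation} is a positive rational multiple of a prime divisor. We use two facts from \cite{Ab}. The restriction of a divisorial valuation to a subfield containing $\kk$ is divisorial or trivial. A prime divisor centred at a regular point of codimension two on a model is reached by blowing up its successive centres finitely many times.

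A \emph{form} on $L$ will mean a formal root $\Omega=\Theta^{1/M}$ of a non-zero element $\Theta\in(\bigwedge^N\Omega^1_{L/\kk})^{\otimes M}$. Thus forms may be multiplied by rational powers of non-zero functions. For a prime divisor $w$ we put
$$\ord_w\Omega:=\tfrac1M\ord_w\Theta,\qquad A_w(\Omega):=\ord_w\Omega+1,$$
and we set $A_{cw}:=cA_w$ for rational $c>0$. If $\eta$ is a form on a subfield on which $w$ is non-trivial, then $A_w(\eta)$ refers to the restriction of $w$. Logarithmic forms have at most simple poles, so
\begin{equation}\label{e:log}
A_w(\dlog y_1\wedge\dots\wedge\dlog y_N)\ge0.
\end{equation}
By the tame Hurwitz formula, $A_w(\Omega)$ is unchanged when $w$ is extended, and $\Omega$ is pulled back, to a Galois extension of degree prime to $p$.

\subsection{The basic inequality}
We first recall inversion of adjunction on a regular surface. The usual proof needs no hypothesis on residue fields.

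\begin{Lemma}\label{L:adjunction}
Let $P$ be a closed point of a regular curve $E$ on a regular two-dimensional scheme, essentially of finite type over $\kk$. Let $D$ be an effective $\mathbb{Q}$-divisor not containing $E$, with local intersection multiplicity $(D\cdot E)_P\le1$. Then $E+D$ is log canonical at $P$.
\end{Lemma}
\begin{proof}
We use induction on the number of blow-ups needed to reach a given prime divisor over $P$. Put $m:=\mult_PD\le1$ and blow up $P$. The crepant pull-back of $E+D$ is $E'+D'+mE_1$, where $E_1$ is exceptional and primes denote strict transforms. The coefficient of $E_1$ is at most $1$. At $E'\cap E_1$ the hypothesis holds for $E'$ and $D'+mE_1$. At any other point of $E_1$ the boundary is at most $E_1+D'$, and the hypothesis holds for $E_1$ and $D'$.
\end{proof}

Let $f_1,\dots,f_k\in L[x]$ be non-zero with $\deg f_i\le d_i$, regarded as binary forms of degrees $d_i$. Consider a joint $\operatorname{SL}_2$-invariant of such forms, with coefficients in $\kk$, which is homogeneous of degree $a_i$ in the $i$th form and has weight $\nu:=\frac12\sum_i a_id_i>0$. Let $I\in L$ be its value at $(f_1,\dots,f_k)$, and suppose that $I\ne0$.

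\begin{Proposition}\label{P:binary}
Let $\eta$ be a non-zero top degree differential form on $L$, and let $w$ be a divisorial valuation of $L(x)$ which is non-trivial on $L$. Then
$$A_w(dx\wedge\eta)\ \ge\ A_w(\eta)+\frac1\nu\Big(\sum_ia_i\,w(f_i)-w(I)\Big).$$
\end{Proposition}
\begin{proof}
Let $\mathcal{O}\subseteq L$ be the valuation ring of $w|_L$, with uniformiser $t$ and residue field $\ell$. The statement does not depend on $\eta$. So we may take $\eta=\dlog t\wedge\eta'$, where $\eta'$ is a product of logarithmic differentials of units such that $dt\wedge\eta'$ generates the canonical module of $\mathcal{O}$. Then $A_w(\eta)=0$.

By \eqref{e:log} we have $w(x-c)\le A_w(dx\wedge\eta)$ for all $c\in L$. Translating $x$ changes neither $I$ nor $dx\wedge\eta$, so we may assume that $w(x)\ge w(x-c)$ for all $c\in L$. Write $w(x)/w(t)=l/m$ in lowest terms with $m>0$, choose integers $l',m'$ with $ll'+mm'=1$, and put
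$$\pi:=x^{l'}t^{m'},\quad \xi:=x^mt^{-l},\qquad\text{so that}\qquad x=\pi^l\xi^{m'},\quad t=\pi^m\xi^{-l'}.$$
Then $w(\pi)>0$ and $w(\xi)=0$. The scheme $Y:=\Spec\mathcal{O}[\pi,\xi^{\pm1}]$ is regular along the curve $E:=\{\pi=0\}=\Spec\ell[\xi^{\pm1}]$, and the centre of $w$ lies on $E$. Since $\dlog x\wedge\dlog t=-\dlog\pi\wedge\dlog\xi$ we have
\begin{equation}\label{e:disc}
A_w(dx\wedge\eta)=w(x)+a(w),
\end{equation}
where $a(w)$ is the log discrepancy of $w$ with respect to $(Y,E)$.

The valuation $\ord_E$ is monomial: $\ord_E(\sum_jc_jx^j)=\min_j(\ord_E c_j+jl)$. Write $f_i=\pi^{o_i}g_i$ with $o_i:=\ord_Ef_i$. In each monomial of $I$ the indices $j$ of the coefficients add up to $\nu$, so $\ord_EI+\nu l\ge\sum_ia_io_i$. Multiplying by $w(\pi)$ gives
$$w(I)+\nu\,w(x)\ge\sum_ia_i\big(w(f_i)-w(g_i)\big).$$
In view of \eqref{e:disc} it remains to show that $\nu\,a(w)\ge\sum_ia_iw(g_i)$.

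If the centre of $w$ is $E$ then both sides vanish. Otherwise it is a closed point $P\in E$, of degree $q$ over $\ell$. We have $mq\ge2$. Indeed, if $m=q=1$ then $w(\xi-c)>0$ for some $c\in\mathcal{O}$, and so $w(x-ct^l)>w(x)$, contrary to our choice of $x$. The monomials of $f_i$ of least order along $E$ have exponents in a single class modulo $m$. Hence $g_i|_E$ is a power of $\xi$ times a polynomial in $\xi$ of degree at most $d_i/m$, and it vanishes at $P$ to order at most $d_i/(mq)\le d_i/2$. So $D:=\frac1\nu\sum_ia_i\dv g_i$ satisfies $(D\cdot E)_P\le1$, and Lemma~\ref{L:adjunction} gives $a(w)\ge w(D)$.
\end{proof}

\section{Pluricanonical forms on the Zassenhaus variety}\label{S:forms}

\subsection{An estimate on the base}
Let $\eta$ be the wedge product of the differentials of a set of basic invariants of $W$, so that $\eta$ is a volume form on the affine space $\t/W$. Put
$$\Psi:=\prod_{\alpha\in\Phi_0}(\alpha^{p-1}-1)\in K,\qquad \varepsilon:=\frac1{2|\Phi_0|}.$$
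For a divisorial valuation $u$ of $K$, extended in any way to $K'$, we define
$$\gamma(u):=\frac1{8|W|}\sum_{g\in W}\max\big(0,-u(g\cdot\kappa)\big)\ \ge0.$$
The size of $p$ enters through the next lemma.

\begin{Lemma}\label{L:base}
For every prime divisor $u$ of $K$ we have $A_u(\eta)-\varepsilon\,u(\Psi)+\gamma(u)\ge1$.
\end{Lemma}
\begin{proof}
Put $m:=\max(0,-\min_{\alpha\in\Phi_0}u(\alpha))$. As $\Phi_0$ spans $\t^*$, every linear form has valuation at least $-m$. Put $N:=|\Phi^+|+r$ and $B:=A_u(\eta)+Nm$.

Let $\alpha\in\Phi_0$ and $a\in\Fp$, and complete $\alpha$ to a basis $\alpha,y_2,\dots,y_r$ of $\t^*$. Then
$$\eta=J\,(\alpha-a)\,y_2\cdots y_r\,\dlog(\alpha-a)\wedge\dlog y_2\wedge\dots\wedge\dlog y_r,$$
where $J$ is a homogeneous polynomial of degree $|\Phi^+|$. By \eqref{e:log} we get $B\ge u(\alpha-a)+m\ge0$. For fixed $\alpha$ at most one of the numbers $u(\alpha-a)$ is positive, so $u(\alpha^{p-1}-1)\le B$. If $u(\alpha)=-m<0$ then $u(\alpha^{p-1}-1)=-(p-1)m$. Hence $u(\Psi)\le|\Phi_0|B-(p-1)m$. Since $\varepsilon(p-1)\ge\dim\g\ge N+h$, we obtain
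$$A_u(\eta)-\varepsilon\,u(\Psi)\ \ge\ \tfrac12B+\big(\varepsilon(p-1)-N\big)m\ \ge\ \tfrac12B+hm.$$

If $m>0$ then some basic invariant has valuation at most $-1$, because $\kk[\t]$ is integral over $\kk[\t]^W$. Its degree is at most $h$, so $hm\ge1$ and we are done. If $m=0$ then $u$ has a centre on $\t/W$. If this centre has codimension at least two then $B=A_u(\eta)\ge2$, and we are done again.

It remains to treat divisors on $\t/W$, for which $A_u(\eta)=1$. We may assume that $u(\Psi)>0$, so that $u$ lies below a hyperplane $\{\alpha=a\}$ with $\alpha\in\Phi_0$ and $a\in\Fp^\times$. No non-trivial element of $W$ fixes this hyperplane pointwise, so $u$ is unramified in $K'$ and $u(\Psi)=2$. By Proposition~\ref{P:surface}(3), $g\cdot\kappa$ has a simple pole on the hyperplane whenever $g\cdot\beta_i=\pm\alpha$ for some $i$. There are $8|W|/|\Phi_0|$ such elements $g$. Therefore $\gamma(u)\ge1/|\Phi_0|=\varepsilon\,u(\Psi)$.
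\end{proof}

\subsection{Untwisting a linear system}
Let $V\subseteq F$ be a finite dimensional $\kk$-subspace which contains $1$ and generates $F$ over $\kk$. For a valuation $w$ put $w(V):=\min_{v\in V}w(v)$. Let $H_1$ be the least divisor on $X$ such that $H_v:=\dv v+H_1$ is effective for all non-zero $v\in V$. The divisors $H_v$ have no common component, so their class $H$ is nef. We write $\mult_PH$ and $w(H)$ for the minima of $\mult_PH_v$ and $w(H_v)$. Let $C$ be the class of a fibre of the conic bundle. By Proposition~\ref{P:surface}(1) we have
$$H\equiv-nK_X+bC,\qquad n>0,$$
where $b=0$ in type {\sf E}.

\begin{Lemma}\label{L:untwist}
After replacing $V$ by its image under a $K$-automorphism of $F$, and $X$ by another model as in Proposition~\ref{P:surface} with the same points $s_j$, we have $b\ge0$ and $\mult_PH\le n$ for all closed points $P\in X$.
\end{Lemma}
\begin{proof}
The number $n$ has bounded denominator, so we may choose the automorphism so that $n$ is minimal. Recall that a del Pezzo surface $Y$ of degree $d\le2$ has a Bertini or Geiser involution $\iota$, which acts on divisor classes by $\iota D=\frac2d(D\cdot K_Y)K_Y-D$.

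\textbf{Types {\sf C} and {\sf D}.} The number $2n=H\cdot C$ does not depend on the relatively minimal model of the conic bundle. Choose the model for which $H^2$ is least. Suppose that $m:=\mult_PH>n$. Intersecting with the fibre through $P$, we see that $P$ is a regular point of this fibre and is rational over its residue field. The degenerate fibres are irreducible and so have no such points, hence the fibre is smooth. The elementary transformation at $P$ changes $H^2$ by $((2n-m)^2-m^2)\deg P<0$, a contradiction.

Suppose that $b<0$. Then $-nK_X\equiv H-bC$ is a positive combination of two non-proportional nef classes, and so is ample, as the Picard number is two. Thus $X$ is a del Pezzo surface of degree $d=8-\delta\le2$. Now $\iota H\cdot C=H\cdot\iota C=2n+8b/d<2n$, contrary to the choice of $n$.

\textbf{Type {\sf E}.} Suppose that $m:=\mult_PH>n$, and put $q:=\deg P$. From $m^2q\le H^2=n^2K_X^2$ we get $q<K_X^2\le3$, so $P$ is separable over $K$. Let $Y$ be the blow-up of $P$, with exceptional curve $E$. The pull-back $-K_Y+E$ of $-K_X$ and the strict transform $H_Y\equiv-nK_Y-(m-n)E$ are nef and non-proportional, and $-K_Y$ is a positive combination of them. So $Y$ is a del Pezzo surface of degree $d\le2$. We have
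$$H_Y\cdot\iota E=\tfrac{2q}d\big(nd-(m-n)q\big)-mq<(2n-m)q<H_Y\cdot E.$$
Hence $\iota H_Y\cdot(-K_Y+E)<H_Y\cdot(-K_Y+E)=nK_X^2$, again contrary to the choice of $n$.
\end{proof}

\subsection{Construction of the form}\label{ss:construction}
The goal of this section is the following.

\begin{Proposition}\label{P:form}
Let $V$ and $X$ satisfy the conclusion of Lemma~\ref{L:untwist}. Then $n$ is a positive integer, and there is a form $\Omega$ on $F$ such that $\ord_w\Omega\ge w(V)/n$ for every prime divisor $w$ of $F$.
\end{Proposition}
\begin{proof}
We work over $K'$ until the last step.

\textbf{Step 1: the resultant.} Contract one component $E_j$ of each degenerate fibre. This gives a morphism $\sigma\colon X_{K'}\to\Sigma$ to a $\PP^1$-bundle over $\PP^1_{K'}$. We have $n=H\cdot E_j\in\mathbb{Z}$ and $\sigma_*H\equiv-nK_\Sigma+bC$. Trivialise $\Sigma$ over $\Aff^1=\Spec K'[s]$, with fibre coordinate $x$, so that $F'=K'(s,x)$. Let $f\in K'[s,x]$ be the equation of $\sigma_*H_1$ on $\Aff^1\times\PP^1$, regarded as a binary form of degree $2n$ in $x$. The equation of $\sigma_*H_v$ is then $vf$.

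Choose $v,v'\in V$ such that $H_v$ and $H_{v'}$ have no common component and contain no $E_j$. Let $\rho\in K'[s]$ be the resultant of $vf$ and $v'f$. Its zeros record the intersections of $\sigma_*H_v$ with $\sigma_*H_{v'}$, so $\deg\rho\le(\sigma_*H)^2=8n^2+4nb$. Both curves have multiplicity $n$ at $\sigma(E_j)$. So $\rho$ vanishes at $s_j$ to order $n^2+r_j$, where $r_j\ge0$ is the intersection number of $H_v$ and $H_{v'}$ along the $j$th degenerate fibre. Put $k:=\min(\delta,6)$ and write
$$\rho=R\prod_{j=1}^k(s-s_j)^{n^2},\qquad R=R_0\prod_{j=1}^k(s-s_j)^{r_j}.$$
We regard $R$ and $R_0$ as binary forms in $s$ of degrees $D:=(8-k)n^2+4nb$ and $D_0:=D-\sum_{j\le k} r_j$. Note that $R_0(s_j)\ne0$ for $j\le k$.

\textbf{Step 2: two invariants.} Define
$$\tau:=\frac{8-k}{4D}=\frac1{4n^2}-\frac b{nD},\qquad y_0:=\tau D_0,\qquad y_j:=\tfrac14+\tau r_j\quad(1\le j\le k).$$
Then $y_0+\dots+y_k=2$, and we claim that every $y_j$ is at most $\frac34$. If $k=6$ this is clear, as $\tau D=\frac12$. If $k=5$ then $\tau D=\frac34$. In this case the $r_j$ are all equal, because $H_v$ and $H_{v'}$ are defined over $K$ and the five fibres are conjugate. So $y_0\le\frac34$ and $y_j\le\frac25$ for $j\ge1$.

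Subtract $\frac18$ from each of $y_1,\dots,y_4$. We obtain non-negative rational numbers $y'_0,\dots,y'_k$ with sum $\frac32$, none of which exceeds half of this sum. Hence there are rational numbers $y_{ij}=y_{ji}\ge0$, for $i\ne j$, with $\sum_{j\ne i}y_{ij}=y'_i$. (Divide a circle into arcs of lengths $y_i'$, and let $y_{ij}$ be the length of the part of the $i$th arc which is antipodal to the $j$th.) Put
$$I:=\big((s_1-s_3)(s_2-s_4)\big)^{1/8}\prod_{1\le i<j\le k}(s_i-s_j)^{y_{ij}}\prod_{j=1}^kR_0(s_j)^{y_{0j}/D_0},$$
where the last product is to be read as $R_0^\tau$ if $D_0=0$. For sufficiently divisible $M$, both $I^M$ and $(I\kappa^{1/8})^M$ are non-zero values of invariants of the forms $R_0,s-s_1,\dots,s-s_k$. These invariants have degrees $M\tau,My_1,\dots,My_k$ and weight $M$. We now define a form on $F'$ by
$$\Omega_1:=I\,R^{b/(nD)}f^{-1/n}\,dx\wedge ds\wedge\eta.$$

\textbf{Step 3: valuations which are non-trivial on $K'$.} Let $w$ be such a divisorial valuation of $F'$. The resultant has degree $2n$ in each argument and weight $4n^2$. Moreover $w(vf)$ and $w(v'f)$ are at least $w(f)+w(V)$. So Proposition~\ref{P:binary}, for $L=K'(s)$, gives
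$$A_w(dx\wedge ds\wedge\eta)\ \ge\ A_w(ds\wedge\eta)+\frac{w(f)+w(V)}n-\frac{w(\rho)}{4n^2}.$$
Next we apply Proposition~\ref{P:binary} for $L=K'$ to each of the two invariants from Step 2, and keep the better bound. This gives
$$A_w(ds\wedge\eta)\ \ge\ A_w(\eta)+\tau\,w(R_0)+\sum_{j=1}^ky_j\,w(s-s_j)-w(I)+\tfrac18\max(0,-w(\kappa)).$$
By the definitions of $\tau$ and $y_j$ we have $\rho^{1/(4n^2)}=R^{b/(nD)}R_0^\tau\prod_j(s-s_j)^{y_j}$. Adding the two inequalities we therefore obtain
\begin{equation}\label{e:vertical}
A_w(\Omega_1)\ \ge\ \frac{w(V)}n+A_w(\eta)+\tfrac18\max(0,-w(\kappa)).
\end{equation}

\textbf{Step 4: valuations which are trivial on $K'$.} Let $w$ be such a prime divisor of $F'$. It is a divisor over the surface $X_{K'}$, and we write $a_w$ for its discrepancy. Since $K'/K$ is separable, the multiplicities of $H$ at all points of $X_{K'}$ are at most $n$, and so are those at infinitely near points. Hence $na_w\ge w(H)$.

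The divisor $n\dv(dx\wedge ds)+H_1-\dv f$ on $X_{K'}$ has degree zero on each $E_j$, so it is the pull-back of its image on $\Sigma$. That image vanishes on $\Aff^1\times\PP^1$ and has class $bC$. So the divisor equals $bC_\infty$, where $C_\infty$ is the fibre over $s=\infty$. As $w(V)=w(H)-w(H_1)$, we deduce that
$$n\ord_w(dx\wedge ds\wedge\eta)-w(f)-w(V)=na_w-w(H)+b\,w(C_\infty)\ \ge\ b\,w(C_\infty).$$
Also $w(I)=0$ and $w(R)\ge-D\,w(C_\infty)$. Since $b\ge0$ it follows that
\begin{equation}\label{e:horizontal}
\ord_w\Omega_1\ \ge\ w(V)/n.
\end{equation}

\textbf{Step 5: descent.} Choose $M$ such that $\Omega_1^M$ is a genuine pluricanonical form. The product $\prod_{g\in W}g\cdot\Omega_1^M$ is $W$-invariant, and so descends to $F$. Put
$$\Omega:=\Psi^{-\varepsilon}\Big(\prod_{g\in W}g\cdot\Omega_1^M\Big)^{1/(M|W|)}.$$
Let $w$ be a prime divisor of $F$. If it is trivial on $K$ then it is unramified in $F'$ and $w(\Psi)=0$, so the required inequality follows from \eqref{e:horizontal}. Otherwise $w|_K=cu$, for a prime divisor $u$ of $K$ and an integer $c\ge1$. Averaging \eqref{e:vertical} over the extensions of $w$ to $F'$, and using Lemma~\ref{L:base}, we get
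$$\ord_w\Omega+1=A_w(\Omega)\ \ge\ \frac{w(V)}n+c\,\big(A_u(\eta)-\varepsilon\,u(\Psi)+\gamma(u)\big)\ \ge\ \frac{w(V)}n+1.$$
This completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Separable unirationality was observed at the end of Section~\ref{S:fibres}. Suppose that $F=F_0(t)$ with $t$ transcendental over $F_0\supseteq\kk$. The field $F_0$ is finitely generated over $\kk$. Let $V$ be the span of $1$, $t$ and a finite set of generators of $F_0$. After applying an automorphism of $F$ to $F_0$, $t$ and $V$, we may assume that the conclusion of Lemma~\ref{L:untwist} holds. Let $\Omega$ be the form given by Proposition~\ref{P:form}.

Each closed point $w$ of $\PP^1_{F_0}$ defines a prime divisor of $F$. We have $w(V)=-1$ at $t=\infty$, and $w(V)=0$ at all other points. If $\eta_0$ is a non-zero top degree form on $F_0$, then $dt\wedge\eta_0$ has order $-2$ at infinity and order $0$ elsewhere. The form $\Omega$ differs from it by a rational power of a function, and principal divisors have degree zero. Hence
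$$-2=\sum_w\deg(w)\ord_w\Omega\ \ge\ \frac1n\sum_w\deg(w)\,w(V)=-\frac1n\ \ge\ -1.$$
This contradiction shows that $\Zs(\g,e)$ is not ruled.\hfill\qed

\begin{thebibliography}{CKPR}

\bibitem[Ab]{Ab} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. {\bf 78} (1956), 321--348.

\bibitem[Bo]{Bo} J.-M.~Bois, \emph{Gelfand--Kirillov conjecture in positive characteristics}, J. Algebra {\bf 305} (2006), 820--844.

\bibitem[CKPR]{CKPR} J.-L.~Colliot-Th\'el\`ene, B.~Kunyavski\u{\i}, V.~L.~Popov and Z.~Reichstein, \emph{Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?}, Compos. Math. {\bf 147} (2011), 428--466.

\bibitem[FP]{FP} E.~M.~Friedlander and B.~J.~Parshall, \emph{Modular representation theory of Lie algebras}, Amer. J. Math. {\bf 110} (1988), 1055--1093.

\bibitem[GT]{GT} S.~M.~Goodwin and L.~Topley, \emph{Modular finite $W$-algebras}, Int. Math. Res. Not. (2019), 5811--5853.

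\bibitem[Is]{Is} V.~A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys {\bf 51} (1996), 585--652.

\bibitem[KM]{KM} S.~Katz and D.~R.~Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. {\bf 1} (1992), 449--530.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Conic bundles that are not birational to numerical Calabi--Yau pairs}, \'Epijournal G\'eom. Alg\'ebrique {\bf 1} (2017).

\bibitem[MV]{MV} I.~Mirkovi\'c and M.~Vybornov, \emph{On quiver varieties and affine Grassmannians of type $A$}, C. R. Math. Acad. Sci. Paris {\bf 336} (2003), 207--212.

\bibitem[Pi]{Pi} H.~Pinkham, \emph{R\'esolution simultan\'ee de points doubles rationnels}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. {\bf 777}, Springer, 1980.

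\bibitem[Pr1]{Pr1} A.~Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem[Pr2]{Pr2} A.~Premet, \emph{Modular Lie algebras and the Gelfand--Kirillov conjecture}, Invent. Math. {\bf 181} (2010), 395--420.

\bibitem[PT]{PT} A.~Premet and R.~Tange, \emph{Zassenhaus varieties of general linear Lie algebras}, J. Algebra {\bf 294} (2005), 177--195.

\bibitem[Pu]{Pu} A.~V.~Pukhlikov, \emph{Birational automorphisms of algebraic threefolds with a pencil of del Pezzo surfaces}, Izv. Math. {\bf 62} (1998), 115--155.

\bibitem[Sa]{Sa} V.~G.~Sarkisov, \emph{On conic bundle structures}, Math. USSR-Izv. {\bf 20} (1983), 355--390.

\bibitem[SZ1]{SZ1} B.~Shu and Y.~Zeng, \emph{Centers and Azumaya loci for finite $W$-algebras in positive characteristic}, Math. Proc. Cambridge Philos. Soc. {\bf 173} (2022); numbering as in arXiv:1710.05514.

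\bibitem[SZ2]{SZ2} B.~Shu and Y.~Zeng, \emph{On the Zassenhaus varieties of finite $W$-algebras in prime characteristic}, arXiv:2603.06940.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. {\bf 815}, Springer, 1980.

\bibitem[Ta]{Ta} R.~Tange, \emph{The Zassenhaus variety of a reductive Lie algebra in positive characteristic}, Adv. Math. {\bf 224} (2010), 340--354.

\bibitem[Ty]{Ty} G.~N.~Tyurina, \emph{Resolution of singularities of flat deformations of double rational points}, Funct. Anal. Appl. {\bf 4} (1970), 68--73.

\end{thebibliography}

\end{document}
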